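\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\I{{\cal I}}
\def\O{{\cal O}}
\def\D{{\cal D}}
\def\P{{\cal P}}
\def\RS{{\cal R}}
\def\C{{\cal C}}
\def\L{{\bf L}}
\def\ve{\varepsilon}
\def\dia{\diamondsuit}
\def\TV{{\rm TV}}
\def\wt{\widetilde}
\def\qed{\hfill$\square$\par}

\begin{document}
\title{\bf Well Posed Riemann Solvers for Traffic Flow on Arbitrary Networks, and the Vanishing Buffer Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies traffic flow on a network whose junctions have any number of roads and prescribed turning fractions. We consider Riemann solvers which maximize a smooth, strictly concave function of the fluxes, with infinite slope at zero incoming flux and at the capacity of each road. For every such solver the Cauchy problem is proved to be globally well posed, for initial densities which stay away from the jam density and have bounded variation near the junctions. Its solution is the limit of solutions with buffers of vanishing size. The class is large enough to approximate uniformly both the flux maximizing solver of Coclite, Garavello and Piccoli and the Limit Riemann Solver of Bressan and Nordli.
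\end{abstract}

\section{Introduction}

In the model of Lighthill, Whitham and Richards \cite{LW,R}, the density of cars along a road obeys a conservation law
\[
\rho_t+f(\rho)_x=0
\]
with concave flux. On a network these equations are coupled at the junctions. This is customarily done by a Riemann solver, which gives the boundary fluxes as functions of the densities next to the junction \cite{GP}. Two requirements are natural.
\begin{itemize}
\item[(a)] The cars leaving an incoming road $i$ are distributed among the outgoing roads $j$ in prescribed fractions $\theta_{ij}$.
\item[(b)] Subject to (a), the junction does not hold back cars which could pass, or does so only by a small amount.
\end{itemize}

Existence of solutions is known for many Riemann solvers \cite{HR,CGP,GP2,DGP}. Much less is known about uniqueness and continuous dependence. They hold for couplings which generate a contraction in $\L^1$ \cite{ACD,FMR,Hol}, but at a general junction these couplings do not enforce (a). They hold if all fluxes through the junction are kept in fixed ratios \cite{IMZ}, but then one empty incoming road stops all the others. Special geometries, such as merges and diverges, have also been treated \cite{HPF}. For the flux maximizing solver, Lipschitz dependence in $\L^1$ fails already with two incoming and two outgoing roads \cite{CGP}. To our knowledge, no Riemann solver satisfying (a) and (b) has been shown to give a well posed Cauchy problem at every junction.

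Bressan and Nguyen \cite{BN} obtained a well posed model by giving up Riemann solvers and storing cars in a buffer inside the junction. Bressan and Nordli \cite{BNo} then let the size of the buffer tend to zero. For Riemann data they identified the limit, and they conjectured that convergence persists for data of bounded variation, on a network with one node.

The present paper shows that well posedness can be had without buffers. For any network, any capacities and any constant turning fractions, we prove the following.
\begin{itemize}
\item[(i)] If the fluxes at each junction maximize a concave function satisfying the condition (W) of Section~2, the Cauchy problem has a unique global solution. The number of cars on any stretch of road depends Lipschitz continuously on the initial data.
\item[(ii)] This solution is the limit of the solutions of a model with buffers, as their size tends to zero.
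\item[(iii)] The solver can be chosen so that the total flux is as close as we wish to the largest one allowed by (a). When all $\theta_{ij}$ are positive, it can instead be chosen as close as we wish to the solver of \cite{BNo}.
\end{itemize}
Solvers defined by concave maximization go back to Holden and Risebro \cite{HR}. With turning fractions they appear in \cite{LK,BY}. The interpretation of queues as Lagrange multipliers is familiar from communication networks \cite{KMT}.

The proof begins, as in \cite{BN}, by counting the cars that cross a junction. The vector of counts is confined to a polyhedron with moving faces. These faces push it in directions which are normal for a metric depending on its own velocity. The main step, Proposition~1, shows that this velocity has bounded variation for every solution, however often the set of active faces changes. Two solutions can then be compared by a Lyapunov function of a type known for polyhedral Skorokhod problems \cite{DI,K}. The use of time regularity to control a variable metric is known in the theory of rate independent systems \cite{MT}.

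Our results concern constant turning fractions. When these are transported with the cars, the examples of Bressan and Yu \cite{BY} show that uniqueness can fail. Moreover, our estimates are not uniform along the approximations in (iii), and our buffer differs from the one in \cite{BNo}. Thus (ii) proves the convergence conjectured in \cite{BNo}, on every network, for a modified rule. It makes no assertion about the original one.

\section{Statement of the main results}

The network has finitely many roads. Each is a bounded interval or a half line, and each finite endpoint is attached to a junction. On road $k$ the density solves
\begin{equation}\label{cl}
\rho_t+f_k(\rho)_x=0,
\end{equation}
where
\[
f_k\in\C^2,\qquad f_k''<0\ \hbox{ on }[0,\rho_k^{jam}],\qquad f_k(0)=f_k(\rho_k^{jam})=0 .
\]
The capacity $F_k\doteq\max f_k$ is attained at a density $\rho_k^{max}$. An {\em entropy solution} on a road is a Kruzhkov solution with values in $[0,\rho_k^{jam}]$, continuous in time with values in $\L^1_{loc}$. Since $f_k''<0$, it has strong traces at the endpoints \cite{Pa}.

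Fix a junction, with nonempty sets $\I$ and $\O$ of incoming and outgoing roads. If both ends of a road are attached to it, they receive different indices. Let $\bar\rho_k(t)$ be the traces at the junction and $\bar f_k=f_k(\bar\rho_k)$ the boundary fluxes. The {\em demands} and {\em supplies} are
\[
\omega_i\doteq f_i\big(\min\{\bar\rho_i,\rho_i^{max}\}\big),\quad i\in\I,
\qquad
\omega_j\doteq f_j\big(\max\{\bar\rho_j,\rho_j^{max}\}\big),\quad j\in\O .
\]
The turning fractions are constants with $\theta_{ij}\ge0$ and $\sum_{j\in\O}\theta_{ij}=1$. For $i\in\I$ let $a_i$ be the $i$-th unit vector of $\R^\I$, and for $j\in\O$ let $a_j\doteq(\theta_{ij})_{i\in\I}$. If $v\in\R^\I$ is the vector of incoming fluxes, the flux on any road $k\in\I\cup\O$ is then $a_k\cdot v$. The feasible vectors form the polytope
\[
\P(\omega)\doteq\big\{v\ge0\,;\ a_k\cdot v\le\omega_k\ \hbox{ for all }k\in\I\cup\O\big\}.
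\]
At each junction we choose functions $W_k$ with the following properties.
\begin{itemize}
\item[{\bf (W)}] {\it Each $W_k$ is continuous on $[0,F_k]$ and $\C^3$ on $]0,F_k[$, with $W_k''<0$ and $W_k'(F_k-)=-\infty$. For $i\in\I$ one has $W_i'(0+)=+\infty$. For $j\in\O$ the function $W_j$ is $\C^3$ up to $0$, with $W_j'(0)=0$ and $W_j''(0)<0$.}
\end{itemize}

{\bf Concave Riemann Solver (CRS).} {\it The boundary fluxes are $\bar f_k=a_k\cdot\RS(\omega)$, where $\RS(\omega)$ is the unique maximizer of}
\begin{equation}\label{obj}
\sum_{k\in\I\cup\O}W_k(a_k\cdot v),\qquad v\in\P(\omega).
\end{equation}

A {\em solution} on the network is a family of entropy solutions of (\ref{cl}) whose traces satisfy (CRS) at every junction, for a.e.\ $t$. No further regularity is required.

For $R\ge1$, let $\D_R$ be the set of measurable initial data $\rho^\dia=(\rho_k^\dia)$ such that $0\le\rho_k^\dia\le\rho_k^{jam}-1/R$, and each $\rho_k^\dia$ has total variation at most $R$ within distance $1/R$ from each finite endpoint of its road. Empty roads are allowed. Besides the $\L^1$ distance, summed over all roads, we use the smaller distance
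\[
d(\rho,\tilde\rho)\doteq\max_k\ \sup_{x<y}\Big|\int_x^y(\rho_k-\tilde\rho_k)\Big| .
\]

{\bf Theorem 1.} {\it Let (W) hold at every junction. For every $R\geq 1$ and $\rho^\dia\in\D_R$ there is exactly one solution with initial data $\rho^\dia$, defined for all $t\ge0$. For every $T$ there is a constant $C=C(R,T)$ such that all boundary fluxes satisfy
\begin{equation}\label{T1a}
\TV\big(\bar f_k;[0,T]\big)\le C,
\end{equation}
and any two solutions with data in $\D_R$ satisfy, for $t\in[0,T]$,}
\begin{align}
d\big(\rho(t),\tilde\rho(t)\big)&\le C\,d(\rho^\dia,\tilde\rho^\dia),\label{T1b}\\
\|\rho(t)-\tilde\rho(t)\|_{\L^1}&\le\|\rho^\dia-\tilde\rho^\dia\|_{\L^1}+C\,d(\rho^\dia,\tilde\rho^\dia)^{1/2}.\label{T1c}
\end{align}

We next describe the buffer. For $p\ge0$, define rates $h_i(p)\in\,]0,F_i[$ and $r_j(p)\in[0,F_j[$ by
\[
W_i'\big(h_i(p)\big)=p,\qquad W_j'\big(r_j(p)\big)=-p .
\]
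They are locally Lipschitz. The function $h_i$ decreases to $0$, while $r_j$ increases from $r_j(0)=0$. Let $q_j(t)\ge0$ be the number of cars inside the junction waiting for road $j$.

{\bf Weighted Buffer Junction (WBJ).} {\it Given $\ve>0$, set $p_j=q_j/\ve$. The queues are Lipschitz functions with $\dot q_j=\sum_i\theta_{ij}\bar f_i-\bar f_j$, and the boundary fluxes are}
\begin{equation}\label{buf}
\bar f_i=\min\Big\{\omega_i,\ h_i\Big(\sum_{j\in\O}\theta_{ij}p_j\Big)\Big\},\qquad
\bar f_j=\min\big\{\omega_j,\ r_j(p_j)\big\}.
\end{equation}

In \cite{BNo} all incoming roads react to the total queue $\sum_jq_j$. Here each road reacts to the queue which its own drivers expect to meet, and the rates stay below the capacities without a sharp cutoff.

{\bf Theorem 2.} {\it Let (W) hold, and let $\rho^\dia\in\D_R$ and $q_j^\ve(0)\in[0,R\ve]$. For each $\ve>0$ the problem with (WBJ) at every junction has a unique global solution $(\rho^\ve,q^\ve)$. For every $T$ one has $q_j^\ve\le C(R,T)\,\ve$ on $[0,T]$, and
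\[
\lim_{\ve\to0}\ \sup_{t\in[0,T]}\|\rho^\ve(t)-\rho(t)\|_{\L^1}=0,
\]
where $\rho$ is the solution given by Theorem~1.}

Finally, we compare (CRS) with two known solvers. The solver of \cite{CGP} maximizes $\sum_iv_i$ on $\P(\omega)$. It is defined when this linear program has a unique solution for every $\omega$. The Limit Riemann Solver (LRS) of \cite{BNo} uses priorities $c_i>0$ and a constant $M>\max_iF_i/c_i$. It selects the vector $\gamma(\bar s)$, where
\[
\gamma_i(s)\doteq\min\{c_is,\omega_i\},\qquad \bar s\doteq\max\{s\in[0,M]\,;\ \gamma(s)\in\P(\omega)\}.
\]

{\bf Theorem 3.} {\it Fix a junction and $\eta>0$. Each of the following properties can be achieved by some choice of functions satisfying (W), simultaneously for all $\omega\in\prod_k[0,F_k]$.
\begin{itemize}
\item[(i)] The total flux $\sum_i\RS_i(\omega)$ is within $\eta$ of its maximum on $\P(\omega)$. If the solver of \cite{CGP} is defined, $\RS(\omega)$ is also within $\eta$ of the vector it selects.
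\item[(ii)] If all $\theta_{ij}>0$, then $|\RS(\omega)-\gamma(\bar s)|\le\eta$.
\end{itemize}}

{\bf Remark 1.} Condition (W) holds for every $\delta>0$ and all smooth concave functions $u_i$ if
\begin{equation}\label{ex}
\begin{aligned}
W_i(y)&=u_i(y)-\delta\big[y\ln y+(F_i-y)\ln(F_i-y)\big],\\
W_j(y)&=-\delta\big[y+(F_j-y)\ln(1-y/F_j)\big].
\end{aligned}
\end{equation}
For $u_i(y)=y$ the rates are $h_i(p)=F_i/(1+e^{(p-1)/\delta})$ and $r_j(p)=F_j(1-e^{-p/\delta})$. Suppose that the supplies are positive, that road $i$ sends less than its demand, and that no road fed by it receives its full supply. Lemma~3 below then gives
\[
1+\delta\ln\frac{F_i-\bar f_i}{\bar f_i}+\delta\sum_j\theta_{ij}\ln\Big(1-\frac{\bar f_j}{F_j}\Big)=0 .
\]
Hence some flux exceeds $(1-e^{-1/(2\delta)})F_k$. This solver therefore holds cars back only when a road is exponentially close to its capacity.

\section{Counting cars at the junctions}

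We first consider one road $]0,L[$ and omit its index. On a half line, the terms which refer to the missing endpoint are dropped. Given an entropy solution, let $U(t)$ and $V(t)$ be the numbers of cars which enter and leave the road during $[0,t]$. Let $N$ be the Lipschitz function with $N_x=-\rho$, $N_t=f(\rho)$ and $N(0,0)=0$, and write $N^\dia=N(0,\cdot)$. Set
\[
\Gamma(t,x)\doteq\max_{0\le\rho\le\rho^{jam}}\{tf(\rho)-x\rho\}.
\]
For $t>0$ one has $\Gamma_t=f(\rho^*)$ and $\Gamma_x=-\rho^*$, where $\rho^*$ is the maximizer. Notice that $\rho^*\le\rho^{max}$ if $x\ge0$ and $\rho^*\ge\rho^{max}$ if $x\le0$. Define
\begin{align*}
N^0(t,x)&\doteq\min_{0\le y\le L}\{N^\dia(y)+\Gamma(t,x-y)\},\\
N^-(t,x)&\doteq\min_{0\le s\le t}\{U(s)+\Gamma(t-s,x)\},\\
N^+(t,x)&\doteq\min_{0\le s\le t}\{N^\dia(L)+V(s)+\Gamma(t-s,x-L)\}.
\end{align*}
The cumulative demand and supply are
\[
D(t)\doteq\min\{N^0,N^-\}(t,L)-N^\dia(L),\qquad S(t)\doteq\min\{N^0,N^+\}(t,0).
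\]

{\bf Lemma 1.} {\it (i) Every entropy solution satisfies $N=\min\{N^0,N^-,N^+\}$ and
\begin{equation}\label{comp}
U(0)=V(0)=0,\qquad 0\le\dot U,\dot V\le F,\qquad U\le S,\qquad V\le D.
\end{equation}
Conversely, Lipschitz functions $U,V$ satisfying (\ref{comp}) are the counts of exactly one entropy solution with data $\rho^\dia$.

(ii) For a.e.\ $t$, the demand at $x=L$ equals $F$ if $V<D$, and equals $\dot D$ if $V=D$. The supply at $x=0$ equals $F$ if $U<S$, and equals $\dot S$ if $U=S$.}

{\bf Proof.} {\bf 1.} Part (i) is the Lax formula with boundary data, see \cite{LF,BN}. We recall the argument. The equation $N_t=f(-N_x)$ gives $N(t,x)\le N(s,y)+\Gamma(t-s,x-y)$ for $s\le t$. Equality holds along extremal backward characteristics, which are straight segments reaching the initial line or the boundary \cite[Chapter 11]{D}. This proves the formula and (\ref{comp}).

Conversely, under (\ref{comp}) the minimum takes the prescribed initial and boundary values, because $\Gamma(t,0)=tF$. In the interior it is locally semiconcave and solves the equation a.e. Hence $-N_x$ is an entropy solution.

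{\bf 2.} If $V(t)<D(t)$, then $N=N^+$ near $(t,L)$. There $\rho\ge\rho^{max}$, so the demand is $F$.

If $V(t)=D(t)$ and $t>0$, then $N(t,L)=N(s,y)+\Gamma(t-s,L-y)$ for some point $(s,y)$ with $s=0$ or $y=0$. Comparing with the inequality in step~1 at $(t,L-\xi)$, we get
\[
\int_{L-\xi}^L\rho(t,x)\,dx=N(t,L-\xi)-N(t,L)\le\xi\rho^{max}+o(\xi).
\]
The averages of $\rho$ over $[L-\xi,L]$ converge to the trace in $\L^1_{loc}(dt)$. So for a.e.\ such $t$ the trace is at most $\rho^{max}$, and the demand equals $\dot V=\dot D$. The other endpoint is symmetric.\qed

For two entropy solutions on the same road, Kruzhkov's inequality yields
\begin{equation}\label{kr}
\|\rho(t)-\tilde\rho(t)\|_{\L^1}\le\|\rho^\dia-\tilde\rho^\dia\|_{\L^1}+\int_0^t\big(|\dot U-\dot{\wt U}|+|\dot V-\dot{\wt V}|\big)\,ds .
\end{equation}
From now on, $\tau>0$ is a fixed time, smaller than $L/\max|f'|$ for every bounded road.

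{\bf Lemma 2.} {\it Let $\rho^\dia\in\D_R$, and let $U,V$ be continuous and nondecreasing.

(i) $D(t)$ depends only on $\rho^\dia$ and on the restriction of $U$ to $[0,(t-\tau)^+]$. For two sets of data,
\[
|D(t)-\wt D(t)|\le2d(\rho^\dia,\tilde\rho^\dia)+\sup_{s\le(t-\tau)^+}|U(s)-\wt U(s)| .
\]
(ii) One has $0\le\dot D\le F$ and $\TV(\dot D;[0,T])\le C(R,T)$.

The same statements hold with $S,V$ in place of $D,U$.}

{\bf Proof.} {\bf 1.} The function $g(t)\doteq\Gamma(t^+,L)$ is constant for $t\le\tau$. Since $U$ is nondecreasing, the minimum defining $N^-(t,L)$ can be restricted to $s\le(t-\tau)^+$. This proves (i).

For the same reason, this minimum can be extended to all $s\in[0,T]$, with $g(t-s)$ in place of $\Gamma(t-s,L)$. We have $0\le g'\le F$, and $g''$ is bounded because $f''<0$. Hence $t\mapsto N^-(t,L)$ has slope in $[0,F]$, and its second derivative is bounded above independently of $U$.

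{\bf 2.} The function $t\mapsto N^0(t,L)$ also has slope in $[0,F]$. Let $t_0\doteq1/(R\max|f'|)$. Since $\Gamma_{tt}\le C/t$, its second derivative is bounded above for $t\ge t_0$.

For $t\le t_0$ it depends only on the data within distance $1/R$ from $L$. We may thus assume that $\TV(\rho^\dia)\le R$. Extend $\rho^\dia$ by $\rho^{jam}$ to the left and by $0$ to the right, and let $\rho^0$ be the corresponding entropy solution on $\R$. Then $N^0_t(t,L)=f(\rho^0(t,L+))$, and by comparison $\rho^0\le\rho^{max}$ for $x>L$. In this range of densities the Kruzhkov entropy flux is $|f(\rho)-f(\tilde\rho)|$. Comparing $\rho^0$ with its time translate, we obtain
\[
\int_0^{t_0}\big|N^0_t(t+\sigma,L)-N^0_t(t,L)\big|\,dt\le\|\rho^0(\sigma)-\rho^0(0)\|_{\L^1}\le C\sigma(R+2\rho^{jam}).
\]
So $N^0_t(\cdot,L)$ has bounded variation on $[0,T]$.

{\bf 3.} If two functions have second derivatives bounded above by positive measures $\nu_1,\nu_2$, the second derivative of their minimum is at most $\nu_1+\nu_2$. As $0\le\dot D\le F$, this proves (ii). The argument for $S$ is symmetric.\qed

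At a junction we shall write
\[
(X_i,b_i)\doteq(V_i,D_i),\quad i\in\I,\qquad (X_j,b_j)\doteq(U_j,S_j),\quad j\in\O .
\]
Thus $\dot X_k=\bar f_k$ and $X_k\le b_k$. By Lemma~1, for a.e.\ $t$,
\begin{equation}\label{om}
\omega_k=F_k\ \hbox{ if }X_k<b_k,\qquad \omega_k=\dot b_k=\dot X_k\ \hbox{ if }X_k=b_k .
\end{equation}
The next lemma says that (CRS) describes the stationary states of the buffer. It is the counterpart of Theorem~1 in \cite{BNo}.

{\bf Lemma 3.} {\it Let $\bar f_j=\sum_i\theta_{ij}\bar f_i$ for all $j\in\O$. If (\ref{buf}) holds for some $p_j\ge0$, then (CRS) holds. The converse is true if all supplies are positive.}

{\bf Proof.} By (\ref{buf}), $\bar f_i$ maximizes $W_i(y)-y\sum_j\theta_{ij}p_j$ on $[0,\omega_i]$, and $\bar f_j$ maximizes $W_j(y)+p_jy$ on $[0,\omega_j]$. When these expressions are added, with $y=a_k\cdot v$, the linear terms cancel. Hence $(\bar f_i)$ maximizes (\ref{obj}).

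For the converse, discard the roads with $\omega_i=0$, for which (\ref{buf}) is trivial. Then $\P(\omega)$ contains a point with positive components at which no road is at capacity. If some $\bar f_i=0$ or some $\bar f_k=F_k$, the derivative of (\ref{obj}) toward that point would be $+\infty$. So neither happens, and there are Lagrange multipliers $\lambda_k\ge0$, vanishing unless $\bar f_k=\omega_k$, with
\[
W_i'(\bar f_i)+\sum_j\theta_{ij}W_j'(\bar f_j)=\lambda_i+\sum_j\theta_{ij}\lambda_j .
\]
The numbers $p_j\doteq\lambda_j-W_j'(\bar f_j)\ge0$ satisfy (\ref{buf}).\qed

{\bf Lemma 4.} {\it There is a constant $\bar p=\bar p(R,T)$ with the following property. Consider a solution on $[0,T]$ with data in $\D_R$, satisfying either (CRS), or (WBJ) with $q_j(0)\le R\ve$. Then for a.e.\ $t$ the relations (\ref{buf}) hold with $0\le p_j\le\bar p$. In the second case, $p_j=q_j/\ve$.}

{\bf Proof.} {\bf 1.} On one road, let $0<\mu\le F$ and define $\rho^\mu\ge\rho^{max}$ by $f(\rho^\mu)=\mu$. Assume that $\rho^\dia\le\rho^\mu$, and that the trace at $x=L$ is at most $\rho^\mu$ for a.e.\ $t\le t_0$. The entropy $(\rho-\rho^\mu)^+$ has nonpositive flux, so none of it enters at $x=0$. None enters at $x=L$ before time $t_0$. By finite propagation speed, $\rho\le\rho^\mu$ near $x=0$ up to time $t_0+\tau$. During this time the supply is at least $\mu$.

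{\bf 2.} Assume that all supplies at a junction are at least $\mu>0$ on $[0,t_1]$. Choose $p^*\ge R$ so large that
\[
\sum_i\theta_{ij}h_i(\theta_{ij}p^*)<\min\{\mu,r_j(p^*)\}\qquad\hbox{for all }j\in\O .
\]
If (\ref{buf}) holds and $p_j\ge p^*$, then $\sum_i\theta_{ij}\bar f_i<\bar f_j$. Under (CRS), where Lemma~3 applies, this is impossible. Under (WBJ) it means $\dot p_j<0$. In both cases $p_j\le p^*$ on $[0,t_1]$. Consequently, an incoming trace larger than $\rho_i^{max}$ carries a flux at least $h_i(p^*)>0$.

{\bf 3.} Start with $t_0=0$ and with $\mu$ so small that $\rho_k^\mu\ge\rho_k^{jam}-1/R$ on all roads. By steps 1 and 2, the assumption of step~1 holds again at time $t_0+\tau$, with a smaller $\mu>0$. Finitely many repetitions cover $[0,T]$.\qed

Lemma~4 allows us to remove the singularities of the $W_k$. Choose functions $\wt W_k\in\C^3(\R)$, with $\wt W_k''$ between two negative constants and $\wt W_k'''$ bounded, such that
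\[
\wt W_i=W_i\ \hbox{ on }[h_i(\bar p),h_i(0)],\qquad \wt W_j=W_j\ \hbox{ on }[0,r_j(\bar p)].
\]
Let $0\le p_j\le\bar p$. Since $\wt W_k'$ is decreasing, (\ref{om}) shows that (\ref{buf}) holds a.e.\ if and only if, for a.e.\ $t$,
\begin{equation}\label{kkt}
\begin{gathered}
\wt W_i'(\dot X_i)=\sum_j\theta_{ij}p_j+\lambda_i,\qquad \wt W_j'(\dot X_j)=-p_j+\lambda_j,\\
\lambda_k\ge0,\qquad\lambda_k=0\ \hbox{ if }X_k<b_k .
\end{gathered}
\end{equation}

\section{Motion inside a polyhedron with moving faces}

In this section $a_1,\dots,a_K$ are arbitrary vectors in $\R^m$, not necessarily independent. The function $\Psi\in\C^2(\R^m)$ has a Lipschitz continuous Hessian, with
\begin{equation}\label{hess}
c_0I\le D^2\Psi\le C_0I,\qquad c_0>0 .
\end{equation}
Let $b_k$ be Lipschitz functions on $[0,T]$ with $0\le\dot b_k\le F$. We study Lipschitz maps $X:[0,T]\to\R^m$ such that $a_k\cdot X\le b_k$ for all $k$ and, for a.e.\ $t$,
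\begin{equation}\label{P}
\nabla\Psi(\dot X)+\sum_k\lambda_ka_k=0,\qquad\lambda_k\ge0,\qquad\lambda_k=0\ \hbox{ if }a_k\cdot X<b_k .
\end{equation}
Constants denoted by $C$ depend only on $\Psi$, $F$ and the $a_k$.

We shall use Hoffman's lemma \cite{Hof}: for every matrix $M$ there is a constant $C_M$ such that, whenever the set $\{x\,;\,Mx\le c\}$ is nonempty, every point $x$ lies within distance $C_M|(Mx-c)^+|$ of it.

For $A\subseteq\{1,\dots,K\}$ and $\beta\in[0,F]^K$, let $v_A(\beta)$ be the minimizer of $\Psi$ under the constraints $a_k\cdot v\le\beta_k$, $k\in A$. These vectors are uniformly bounded, because $v=0$ is feasible. By Lagrange's rule and Carath\'eodory's theorem, there are a subset $B\subseteq A$ indexing independent vectors and numbers $\lambda_k$ such that $v=v_A(\beta)$ satisfies
\begin{equation}\label{mult}
\nabla\Psi(v)+\sum_{k\in B}\lambda_ka_k=0,\qquad 0\le\lambda_k\le C,\qquad a_k\cdot v=\beta_k\ \hbox{ for }k\in B .
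\end{equation}

{\bf Lemma 5.} {\it The maps $\beta\mapsto v_A(\beta)$ are Lipschitz continuous.}

{\bf Proof.} They are continuous, since (\ref{mult}) passes to the limit and characterizes the minimizer among feasible points. For $B$ as above, let $w_B(\beta)$ minimize $\Psi$ under the equalities $a_k\cdot v=\beta_k$, $k\in B$. Let $w,\tilde w$ correspond to $\beta,\tilde\beta$. Choose $e$ with $a_k\cdot e=\beta_k-\tilde\beta_k$ for $k\in B$ and $|e|\le C|\beta-\tilde\beta|$. Then
\[
\big(\nabla\Psi(w)-\nabla\Psi(\tilde w)\big)\cdot(w-\tilde w-e)=0,
\]
so $|w-\tilde w|\le(C_0/c_0)|e|$. Thus $v_A$ is a continuous selection from finitely many Lipschitz maps $w_B$. Any $w_B$ selected sufficiently near a point $\beta$ agrees with $v_A$ at $\beta$. Hence $v_A$ has the same Lipschitz bound on the convex set $[0,F]^K$.\qed

The next lemma is the key to the variation estimate. Convexity alone would give the bound $C\sqrt\eta$, which is not sufficient.

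{\bf Lemma 6.} {\it Let $A_0,A_1,\dots,A_n=A_0$ be a cycle of sets with $n\le2^{K+1}$. Let $\beta\in[0,F]^K$ and $v^l=v_{A_l}(\beta)$. Assume that, for some $\eta\ge0$,
\begin{equation}\label{arrow}
a_k\cdot v^{l+1}\le\beta_k+\eta\qquad\hbox{for all }k\in A_l,\ 0\le l<n .
\end{equation}
Then $J\doteq\max_l|v^l-v^0|\le C\eta$.}

{\bf Proof.} {\bf 1.} Let $B_l$ and $\lambda^l_k$ be given by (\ref{mult}) for $v^l$. By (\ref{hess}) and (\ref{arrow}),
\begin{equation}\label{en}
\begin{aligned}
\Psi(v^{l+1})-\Psi(v^l)&\ge-\sum_{k\in B_l}\lambda_k^l\,(a_k\cdot v^{l+1}-\beta_k)+\frac{c_0}2|v^{l+1}-v^l|^2\\
&\ge-C\eta+\frac{c_0}2|v^{l+1}-v^l|^2 .
\end{aligned}
\end{equation}
Summing around the cycle gives $J^2\le C\eta$.

{\bf 2.} If the lemma is false, there is a sequence of examples with $J>0$ and $\eta/J\to0$. By step~1, $J\to0$. Along a subsequence, $n$ and the sets $B_l$ are fixed, and all the $v^l$ converge to one point $v^*$. Put $G\doteq D^2\Psi(v^*)$. Consider the following homogeneous linear system in the unknowns $w^l,\mu^l,\xi,\zeta$, where $0\le l<n$ and $w^n=w^0$:
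\begin{equation}\label{lin}
\xi+Gw^l+\sum_{k\in B_l}\mu_k^la_k=0,\qquad
\mu_k^l\ge0,\quad a_k\cdot w^l=\zeta_k,\quad a_k\cdot w^{l+1}\le\zeta_k\quad(k\in B_l).
\end{equation}
Its coefficients do not change along the sequence. We have
\[
\nabla\Psi(v^l)=\nabla\Psi(v^0)+G(v^l-v^0)+o(J).
\]
Therefore the choice $w^l=v^l$, $\mu^l=\lambda^l$, $\xi=\nabla\Psi(v^0)-Gv^0$, $\zeta=\beta$ satisfies (\ref{lin}) up to an error $o(J)$. By Hoffman's lemma, there is an exact solution with $|w^l-v^l|=o(J)$.

For this exact solution, repeat the computation (\ref{en}) with the function $w\mapsto\xi\cdot w+\frac12w\cdot Gw$. There is now no error term, so all the $w^l$ coincide. Hence $J=o(J)$, a contradiction.\qed

{\bf Proposition 1.} {\it If $\dot b=(\dot b_k)$ has bounded variation, every solution of (\ref{P}) satisfies}
\[
\TV(\dot X;[0,T])\le C\big(1+\TV(\dot b;[0,T])\big).
\]

{\bf Proof.} Let $\beta$ be the right continuous representative of $\dot b$, and let
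\[
A(t)\doteq\{k\,;\ a_k\cdot X(t)=b_k(t)\}.
\]
By continuity, $A(t')\subseteq A(t)$ for all $t'$ near $t$. Call $t\in\,]0,T[$ {\em regular} if $X$ and $b$ are differentiable at $t$, $\dot b(t)=\beta(t)$, and (\ref{P}) holds. Almost every time is regular. At a regular time $a_k\cdot\dot X=\beta_k$ for $k\in A(t)$, hence
\begin{equation}\label{vel}
\dot X(t)=v_{A(t)}(\beta(t)).
\end{equation}

{\bf 1.} We claim that, for every $r\in[0,T[$, there are regular times $r_\nu\downarrow r$ such that
\[
\dot X(r_\nu)\to w\doteq v_{A(r)}(\beta(r)).
\]
For regular $t\downarrow r$ we have $A(t)\subseteq A(r)$, and thus
\[
\Psi(\dot X(t))\le\Psi\big(v_{A(r)}(\beta(t))\big)=\Psi(w)+o(1).
\]
The average $\bar v$ of $\dot X$ over $[r,r+\sigma]$ satisfies $a_k\cdot\bar v\le\beta_k(r)+o(1)$ for $k\in A(r)$, as $\sigma\to0$. By (\ref{mult}), $\nabla\Psi(w)\cdot(\bar v-w)\ge-o(1)$. Therefore
\[
\frac{c_0}{2\sigma}\int_r^{r+\sigma}|\dot X-w|^2dt\le\frac1\sigma\int_r^{r+\sigma}\big[\Psi(\dot X)-\Psi(w)\big]dt-\nabla\Psi(w)\cdot(\bar v-w)\le o(1),
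\]
proving the claim.

{\bf 2.} Fix regular times $s<t$ and a number $\eta>\TV(\beta;[s,t])$. Put $\beta^*\doteq\beta(s)$. Let $\Lambda$ be a common Lipschitz constant for the maps $v_A$, and let $C_1\doteq(2\Lambda+1)\max_k|a_k|$. Draw an arrow $A\to A'$ whenever
\[
a_k\cdot v_{A'}(\beta^*)\le\beta^*_k+C_1\eta\qquad\hbox{for all }k\in A .
\]
We claim that, if $s\le r'\le r''\le t$, some path of arrows leads from $A(r')$ to $A(r'')$.

Let $E$ be the set of $r\in[r',r'']$ such that $A(r)$ can be reached from $A(r')$, and let $r^*\doteq\sup E$. For $r\in E$ near $r^*$ we have $A(r)\subseteq A(r^*)$, hence $A(r)\to A(r^*)$. So $r^*\in E$. If $r^*<r''$, take times $r_\nu\downarrow r^*$ as in step~1. By (\ref{vel}), for large $\nu$,
\[
\big|v_{A(r_\nu)}(\beta^*)-v_{A(r^*)}(\beta^*)\big|\le(2\Lambda+1)\eta .
\]
Thus $A(r^*)\to A(r_\nu)$, contradicting the definition of $r^*$. The claim follows.

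{\bf 3.} Assume in addition that $A(s)=A(t)$, and let $r\in[s,t]$ be regular. By step~2 there are paths from $A(s)$ to $A(r)$ and from $A(r)$ back to $A(s)$. Each can be chosen with fewer than $2^K$ arrows. Lemma~6, Lemma~5 and (\ref{vel}) give $|\dot X(r)-\dot X(s)|\le C\eta$. Letting $\eta$ decrease, we conclude that
\begin{equation}\label{ret}
|\dot X(r)-\dot X(s)|\le C\,\TV(\beta;[s,t]).
\end{equation}

{\bf 4.} Let $t_1<\dots<t_P$ be regular times. There are at most $2^K$ indices $l$ such that $A(t_l)$ does not occur again in this list. For these we use the uniform bound on $\dot X$. For any other $l$, let $l'>l$ be the first index with $A(t_{l'})=A(t_l)$. By (\ref{ret}),
\[
|\dot X(t_{l+1})-\dot X(t_l)|\le C\,\TV(\beta;[t_l,t_{l'}]).
\]
The intervals $[t_l,t_{l'}]$ associated with one and the same set do not overlap. Hence
\[
\sum_l|\dot X(t_{l+1})-\dot X(t_l)|\le2^KC\big(1+\TV(\beta;[0,T])\big),
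\]
which proves the proposition.\qed

{\bf Proposition 2.} {\it Let $X,\wt X$ solve (\ref{P}) with data $b,\tilde b$, and assume $X(0)=\wt X(0)$. If their derivatives have bounded variation, then}
\[
\sup_{[0,T]}|X-\wt X|\le C\exp\Big(C\,\TV(\dot X)+C\,\TV(\dot{\wt X})\Big)\,\max_k\sup_{[0,T]}|b_k-\tilde b_k| .
\]

{\bf Proof.} {\bf 1.} Let $z\doteq X-\wt X$, and take any $\delta>\max_k\sup|b_k-\tilde b_k|$. Subtracting the two equations, we get
\begin{equation}\label{zeq}
G(t)\dot z=-\sum_k\mu_ka_k,\qquad G(t)\doteq\int_0^1D^2\Psi\big(\dot{\wt X}+\sigma\dot z\big)\,d\sigma,\qquad \mu_k\doteq\lambda_k-\tilde\lambda_k .
\end{equation}
The matrices $G(t)$ are symmetric and obey the bounds (\ref{hess}). Moreover, $\TV(G)\le C(\TV(\dot X)+\TV(\dot{\wt X}))$. If $a_k\cdot z>\delta$, then $a_k\cdot\wt X<\tilde b_k$, so $\tilde\lambda_k=0$. Similarly, $a_k\cdot z<-\delta$ implies $\lambda_k=0$. Thus
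\begin{equation}\label{sign}
|a_k\cdot z|>\delta\quad\Longrightarrow\quad\mu_k\,(a_k\cdot z)\ge0 .
\end{equation}

{\bf 2.} Let $H$ be any symmetric matrix with $c_0I\le H\le C_0I$, and write $|z|_H^2=z\cdot Hz$. Let $Y$ range over the finitely many subspaces spanned by some of the $a_k$, including $\{0\}$. Denote by $\pi_Y$ the $H$-orthogonal projection onto $Y^\perp\doteq\{w\,;\ y\cdot w=0\hbox{ for all }y\in Y\}$. Following the construction for a fixed metric in \cite{K}, we set
\[
\Phi(H,z)\doteq\max_Y\big\{|\pi_Yz|_H^2+\kappa_{\dim Y}\,\delta^2\big\},
\]
with constants $0=\kappa_0<\kappa_1<\dots<\kappa_m$ chosen below. We claim that, if $Y$ attains the maximum and (\ref{sign}) holds, then
\begin{equation}\label{sign2}
\mu_k\,(a_k\cdot\pi_Yz)\ge0\qquad\hbox{for every }k .
\end{equation}
If $a_k\in Y$, the left side vanishes. Otherwise, let $n=\dim Y$ and $Y'=Y+\R a_k$. Comparing $Y$ with $\{0\}$ gives $|z-\pi_Yz|_H^2\le\kappa_n\delta^2$, hence
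\[
|a_k\cdot z-a_k\cdot\pi_Yz|\le C_2\sqrt{\kappa_n}\,\delta .
\]
Comparing $Y$ with $Y'$ gives
\[
(\kappa_{n+1}-\kappa_n)\delta^2\le|\pi_Yz-\pi_{Y'}z|_H^2\le C_3\,(a_k\cdot\pi_Yz)^2 .
\]
For the last inequality, fix $w\in Y^\perp$ with $a_k\cdot w=1$, and observe that $\pi_Yz-(a_k\cdot\pi_Yz)w$ lies in $(Y')^\perp$. The constants $C_2,C_3$ do not depend on $H$ or on the $\kappa_n$. Choose recursively
\[
\kappa_{n+1}>\kappa_n+C_3(1+C_2\sqrt{\kappa_n})^2 .
\]
Then $a_k\cdot z$ has the same sign as $a_k\cdot\pi_Yz$, and $|a_k\cdot z|>\delta$. So (\ref{sign2}) follows from (\ref{sign}).

{\bf 3.} Keep $H$ fixed. By (\ref{zeq}) and (\ref{sign2}), for a.e.\ $t$ and a maximizing $Y$,
\begin{equation}\label{dphi}
\frac d{dt}\Phi(H,z)=2\,\pi_Yz\cdot H\dot z\le2\,\pi_Yz\cdot\big(H-G(t)\big)\dot z .
\end{equation}
We also have $\Phi\ge\max\{c_0|z|^2,\kappa_1\delta^2\}$, where the second bound is available unless all $a_k=0$, a trivial case. Each $|\pi_Yz|^2_H$ is a quadratic form in $z$ depending smoothly on $H$. Hence
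\[
|\ln\Phi(H,z)-\ln\Phi(H',z)|\le C|H-H'| .
\]
Partition $[0,t]$ by points $t_l$, and use (\ref{dphi}) with $H=G(t_l)$ on $[t_l,t_{l+1}]$. The total contribution of the right side of (\ref{dphi}) to $\ln\Phi$ is at most a fixed multiple of the mesh times $\TV(G)$. Letting the mesh tend to zero, we obtain
\[
c_0|z(t)|^2\le\Phi(G(t),z(t))\le e^{C\,\TV(G)}\,\Phi(G(0),0)\le e^{C\,\TV(G)}\kappa_m\delta^2 .
\]
The conclusion follows by letting $\delta$ decrease.\qed

\section{Proof of Theorem 1}

Here we prove uniqueness and the estimates. Existence is proved in Section~6. Constants may now depend on $R$ and $T$.

{\bf 1.} Consider any solution on $[0,T]$ with data in $\D_R$, and fix a junction. Let $X\doteq(X_i)_{i\in\I}$. By (CRS), $X_k=a_k\cdot X$ for all $k\in\I\cup\O$. By Lemma~4, the relations (\ref{kkt}) hold. Define
\[
\Psi(v)\doteq-\sum_{k\in\I\cup\O}\wt W_k(a_k\cdot v).
\]
Since the unit vectors are among the $a_k$, this function satisfies (\ref{hess}). It depends on the solution only through $R$ and $T$. In the sum $\sum_k\wt W_k'(\dot X_k)a_k$ the terms containing $p_j$ cancel, so (\ref{kkt}) gives (\ref{P}). Lemma~2(ii) and Proposition~1 now yield (\ref{T1a}).

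{\bf 2.} Take two solutions with data in $\D_R$, and let $d_0\doteq d(\rho^\dia,\tilde\rho^\dia)$. Let $e(t)$ be the largest value of $|X_k-\wt X_k|$ on $[0,t]$, over all roads at all junctions. By Lemma~2(i), $|b_k-\tilde b_k|\le2d_0+e(t)$ on $[0,t+\tau]\cap[0,T]$. By step~1 and Proposition~2,
\[
e\big(\min\{t+\tau,T\}\big)\le C\big(d_0+e(t)\big).
\]
Since $e(0)=0$, induction gives $e(T)\le Cd_0$. The formula in Lemma~1(i) then implies $|N-\wt N|\le Cd_0$ on every road. This proves (\ref{T1b}), and in particular uniqueness.

{\bf 3.} Let $y=X_k-\wt X_k$. Splitting $[0,T]$ into $n$ equal intervals, we find
\[
\int_0^T|\dot y|\,dt\le\frac Tn\,\TV(\dot y)+2n\sup|y|\le C\Big(\frac1n+nd_0\Big).
\]
If $0<d_0\le1$, we take $n$ of order $d_0^{-1/2}$ and get $\int_0^T|\dot y|\,dt\le Cd_0^{1/2}$. If $d_0>1$, this bound is trivial. Together with (\ref{kr}), it proves (\ref{T1c}).\qed

\section{Proof of Theorem 2}

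{\bf 1.} Fix $\ve>0$, and suppose the solution has been constructed on $[0,t_0]$. By Lemma~2(i), all the $b_k$ are known on $[0,t_0+\tau]$. On this interval the junctions can thus be treated separately.

Given continuous functions $p_j$, put $g_i=h_i(\sum_j\theta_{ij}p_j^+)$ and $g_j=r_j(p_j^+)$, and define
\[
X_k(t)=\min\Big\{X_k(t_0)+\int_{t_0}^tg_k,\ \ \min_{t_0\le s\le t}\Big(b_k(s)+\int_s^tg_k\Big)\Big\}.
\]
This function is nondecreasing. It is the only Lipschitz continuation with $X_k\le b_k$, $\dot X_k\le g_k$, and $\dot X_k=g_k$ a.e.\ on $\{X_k<b_k\}$. By (\ref{om}), these conditions are equivalent to (\ref{buf}). It remains to solve
\begin{equation}\label{fp}
\ve p_j(t)=q_j^\ve(0)+\sum_i\theta_{ij}X_i(t)-X_j(t).
\end{equation}
The right side is bounded a priori. On bounded sets, replacing $p$ by $\tilde p$ changes it by at most $C\int_{t_0}^t|p-\tilde p|$. Picard iteration therefore gives a unique solution. Since $r_j(0)=0$, we have $\dot p_j\ge0$ a.e.\ where $p_j\le0$, so $p_j$ remains nonnegative.

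By Lemma~1 and induction on the time steps, the problem with buffers has a unique global solution. Lemma~4 gives $q_j^\ve\le\bar p\,\ve$ on $[0,T]$.

{\bf 2.} Consider any sequence $\ve\to0$. The counts $X_k^\ve$ are uniformly Lipschitz, and the functions $p_j^\ve,\lambda_k^\ve$ in (\ref{kkt}) are uniformly bounded. Along a subsequence, at all junctions,
\[
X_k^\ve\to X_k\ \hbox{ uniformly},\qquad p_j^\ve\rightharpoonup p_j,\quad\lambda_k^\ve\rightharpoonup\lambda_k\ \hbox{ weakly}^*\hbox{ in }\L^\infty(0,T).
\]
By Lemma~2(i), $b_k^\ve\to b_k$ uniformly, where the $b_k$ are computed from the limit counts. By Lemma~2(ii) and Helly's theorem, $\dot b_k^\ve\to\dot b_k$ in $\L^1$.

The limit counts satisfy (\ref{comp}), so they determine an entropy solution $\rho$ on every road. By (\ref{fp}), $X_j=\sum_i\theta_{ij}X_i$. Furthermore, $0\le p_j\le\bar p$ and $\lambda_k\ge0$, and by uniform convergence $\lambda_k=0$ a.e.\ on the open set $\{X_k<b_k\}$.

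{\bf 3.} To pass to the limit in the nonlinear terms we use a monotonicity argument, as in \cite{CV}. Set $\xi_k^\ve\doteq\wt W_k'(\dot X_k^\ve)$. By (\ref{kkt}), these functions converge weakly$^*$ to
\[
\xi_i=\sum_j\theta_{ij}p_j+\lambda_i,\qquad\xi_j=-p_j+\lambda_j .
\]
We have $\lambda_k^\ve\dot X_k^\ve=\lambda_k^\ve\dot b_k^\ve$ a.e., and the same identity holds for the limits. Using (\ref{fp}), we obtain
\[
\int_0^T\sum_k\xi_k^\ve\dot X_k^\ve\,dt=\frac\ve2\sum_j\big[(p_j^\ve)^2\big]_0^T+\int_0^T\sum_k\lambda_k^\ve\dot b_k^\ve\,dt .
\]
The right side converges to
\[
\int_0^T\sum_k\lambda_k\dot b_k\,dt=\int_0^T\sum_k\lambda_k\dot X_k\,dt=\int_0^T\sum_k\xi_k\dot X_k\,dt .
\]
Consequently,
\[
\int_0^T\sum_k\big(\wt W_k'(\dot X_k^\ve)-\wt W_k'(\dot X_k)\big)\big(\dot X_k^\ve-\dot X_k\big)\,dt\to0 .
\]
Since the $\wt W_k$ are uniformly concave, $\dot X_k^\ve\to\dot X_k$ in $\L^2(0,T)$. Hence $\xi_k=\wt W_k'(\dot X_k)$.

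{\bf 4.} The limit thus satisfies (\ref{kkt}), hence (\ref{buf}), and by Lemma~3 it satisfies (CRS). So $\rho$ is a solution on $[0,T]$. By (\ref{kr}), $\rho^\ve(t)-\rho(t)\to0$ in $\L^1$, uniformly for $t\in[0,T]$.

By the uniqueness proved in Section~5, the whole family converges, and the solutions obtained for different $T$ agree. This proves Theorem~2 and the existence statement in Theorem~1.\qed

\section{Proof of Theorem 3}

{\bf 1.} Fix smooth concave functions $u_i$, and let $\RS^\delta$ be the solver defined by (\ref{ex}). The terms multiplied by $\delta$ are bounded. Hence, for all $\omega$,
\begin{equation}\label{app}
\sum_iu_i\big(\RS_i^\delta(\omega)\big)\ge\max_{v\in\P(\omega)}\sum_iu_i(v_i)-C\delta .
\end{equation}
Suppose that this maximum is attained at a unique point $\RS^0(\omega)$, for every $\omega$. By Hoffman's lemma, $\P(\omega)$ depends continuously on $\omega$ in the Hausdorff distance. If $\delta_\nu\to0$ and $\omega^\nu\to\omega$, it follows from (\ref{app}) that both $\RS^{\delta_\nu}(\omega^\nu)$ and $\RS^0(\omega^\nu)$ converge to $\RS^0(\omega)$. By compactness, $\RS^\delta\to\RS^0$ uniformly. The choice $u_i(y)=y$ proves (i).

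{\bf 2.} Assume $\theta\doteq\min_{i,j}\theta_{ij}>0$, and take the strictly concave functions
\[
u_i(y)=-\frac{c_i}\alpha\,e^{-\alpha y/c_i},\qquad\alpha>0 .
\]
Let $v=\RS^0(\omega)$, and let $\lambda_j\ge0$ be Lagrange multipliers for the supply constraints. Then $v_i$ maximizes $u_i(y)-\Lambda_iy$ on $[0,\omega_i]$, where $\Lambda_i\doteq\sum_j\theta_{ij}\lambda_j$. Two cases can occur.

CASE 1: All $\lambda_j$ vanish. Then $v_i=\omega_i$ for all $i$, so $v=\gamma(M)=\gamma(\bar s)$.

CASE 2: Some $\lambda_{j^*}>0$, so that $a_{j^*}\cdot v=\omega_{j^*}$. Then $v_i=\gamma_i(s_i)$, with $s_i\doteq(-\alpha^{-1}\ln\Lambda_i)^+$. All the $\Lambda_i$ lie between $\theta\sum_j\lambda_j$ and $\sum_j\lambda_j$. Setting $s_-=\min_is_i$ and $s_+=\max_is_i$, we thus have, componentwise,
\[
\gamma(s_-)\le v\le\gamma(s_+),\qquad s_+-s_-\le\alpha^{-1}\ln(1/\theta).
\]
Since $\gamma(s_-)\in\P(\omega)$, we have $\gamma(s_-)\le\gamma(\bar s)$. On the other hand,
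\[
a_{j^*}\cdot\gamma(\bar s)\le\omega_{j^*}=a_{j^*}\cdot v\le a_{j^*}\cdot\gamma(s_+).
\]
The curve $\gamma$ is nondecreasing and all entries of $a_{j^*}$ are positive, so $\gamma(\bar s)\le\gamma(s_+)$. Hence $|v_i-\gamma_i(\bar s)|\le c_i\alpha^{-1}\ln(1/\theta)$.

Choosing first $\alpha$ large and then $\delta$ small, as in step~1, we obtain (ii).\qed

\end{document}
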